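\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[vmargin=1in,hmargin=1.25in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Heeg}{Heeg}
\DeclareMathOperator{\Ch}{Ch}
\newcommand\Torelli{\mathcal{I}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Hyp{\mathbb{H}}
\newcommand\cT{\mathcal{T}}
\newcommand\cO{\mathcal{O}}
\newcommand\one{\mathbf{1}}
\newcommand{\p}[1]{\medskip\noindent{\bf #1.}}

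\title{Partial Torelli groups without homological stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Putman proved homological stability for the stabilizer in the mapping class group of a
homomorphism from a surface group to a finite group or to a finitely generated abelian group.
We show that this does not extend to arbitrary finitely generated groups. We construct a
two-generator group such that the stabilizers of every surjection onto it fail to be
homologically stable in every positive degree, however many trivial handles are added.
Even for two-generator groups with finite classifying spaces, there is no uniform stable range.
The obstruction comes from Heegaard genus and from expanding families of hyperbolic $3$-manifolds.
\end{abstract}

\section{Introduction}
\label{section:introduction}

Write $\Sigma_g^1$ for a compact oriented surface of genus $g$ with one boundary component and
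$\Mod(\Sigma_g^1)$ for its mapping class group. By Harer's theorem \cite{Harer}, the group
$\HH_k(\Mod(\Sigma_g^1))$ does not depend on $g$ once $g$ is large compared with $k$.

\p{Markings}
Let $\Lambda$ be a group. A \emph{$\Lambda$-marking} is a homomorphism
$\mu\colon \pi_1(\Sigma_g^1) \to \Lambda$, with the basepoint on the boundary. Its stabilizer
\[\Torelli(\Sigma_g^1,\mu) = \{f \in \Mod(\Sigma_g^1) \mid \mu \circ f = \mu\}\]
is the \emph{partial Torelli group} of $\mu$. It is the fundamental group of a component of the
moduli space of surfaces with a map to $B\Lambda$, and this component is aspherical.

For $g' \geq g$, the \emph{stabilization} $\mu_{g'}$ of $\mu$ is the marking of $\Sigma_{g'}^1$
obtained by attaching $g'-g$ handles and sending their generators to $1$. Extension by the
identity gives the \emph{stabilization map}
$\Torelli(\Sigma_g^1,\mu) \to \Torelli(\Sigma_{g'}^1,\mu_{g'})$.

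\p{Known stability theorems}
Putman \cite{Putman} showed that the stabilization map is an isomorphism on $\HH_k$ when
$g \geq (r+2)k+2r+2$. Here $r$ is the minimal number of generators of $\Lambda$ if $\Lambda$ is
finitely generated abelian, and $r=|\Lambda|$ if $\Lambda$ is finite. Cohen--Madsen
\cite{CohenMadsen} had earlier treated surfaces in a simply connected background space; see also
\cite{RandalWilliams}.

Several results about the limit $g\to\infty$ need no hypothesis on $\Lambda$. Livingston
\cite{Livingston} classified surjections from closed surface groups up to stabilization by their
class in $\HH_2(\Lambda)$; see also \cite{DunfieldThurston}. Galatius--Randal-Williams \cite{GRW}
describe the homology after infinite stabilization for very general tangential structures.
These results do not say whether the limit is reached in finite genus.

Putman's proof uses the fact that every subsurface of large genus contains a handle on which the
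marking is trivial. This is false for general $\Lambda$. However, once a marking is fixed, its
stabilizations have trivial handles in unlimited supply, and one might expect these to suffice.

\p{Non-stability}
Our main theorem says that they do not.

\begin{maintheorem}
\label{maintheorem:unstable}
There are a group $\Lambda$ generated by two elements and a constant $C$ with the following
property. Let $\mu$ be any surjective $\Lambda$-marking on $\Sigma_g^1$ with $g \geq 2$. For all
$k \geq 1$ and $g' \geq C(g+k)$, the map
\[\HH_k(\Torelli(\Sigma_g^1,\mu);\Q) \longrightarrow \HH_k(\Torelli(\Sigma_{g'}^1,\mu_{g'});\Q)\]
has infinite-dimensional cokernel.
\end{maintheorem}

Each $\mu_{g'}$ is again surjective, so the theorem applies at every stage. Thus for every $k\geq 1$
the sequence $\HH_k(\Torelli(\Sigma_{g'}^1,\mu_{g'}))$ never stabilizes, even modulo groups of
finite rank. Two generators is the least possible number, since Putman's theorem covers cyclic groups.

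\p{Finite classifying spaces}
The group in Theorem \ref{maintheorem:unstable} is given by an infinite presentation. Finite versions of
the construction show that Putman's bound for abelian groups, which depends only on the number of
generators, has no analogue for groups with good finiteness properties.

\begin{maintheorem}
\label{maintheorem:finitetype}
There is a constant $C$ such that for each $g \geq 2$, some two-generator group $\Lambda$ with a finite
$3$-dimensional classifying space has the following property. For every surjective
$\Lambda$-marking $\mu$ on $\Sigma_g^1$ and every $g' \geq Cg$, the map
$\HH_1(\Torelli(\Sigma_g^1,\mu);\Q) \to \HH_1(\Torelli(\Sigma_{g'}^1,\mu_{g'});\Q)$
is not surjective.
\end{maintheorem}

This includes markings that are trivial on all but two of the $g$ handles.

\p{Heegaard genus}
The unstable classes are detected by a homomorphism
\[\beta\colon \Torelli(\Sigma_g^1,\mu) \longrightarrow \HH_3(\Lambda).\]
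It was introduced by Morita \cite{Morita} for nilpotent quotients of the surface group; see also
\cite{Heap,BroaddusFarbPutman}. Its image is governed by Heegaard genus.

Let $\Heeg_h(\Lambda) \subset \HH_3(\Lambda)$ be the subgroup generated by the classes $\theta_*[N]$,
where $N$ is a closed oriented $3$-manifold of Heegaard genus at most $h$ and
$\theta\colon \pi_1(N) \to \Lambda$ is a homomorphism. Given generators $\lambda_1,\dots,\lambda_r$ of
$\Lambda$ and $g \geq r$, define the \emph{standard marking} $\sigma_g$ as follows. In the usual
basis $a_1,b_1,\dots,a_g,b_g$ of $\pi_1(\Sigma_g^1)$, it sends $a_i$ to $\lambda_i$ for $i \leq r$ and
all other basis elements to $1$.

\begin{maintheorem}
\label{maintheorem:heegaard}
For every group $\Lambda$ with $r \geq 1$ chosen generators and every $g > r$,
\[\Heeg_{g-r}(\Lambda) \subset \beta(\Torelli(\Sigma_g^1,\sigma_g)) \subset \Heeg_g(\Lambda).\]
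For the group of Theorem \ref{maintheorem:unstable}, the quotient
$\HH_3(\Lambda)/\Heeg_h(\Lambda)$ has infinite rank for every $h$.
\end{maintheorem}

\begin{remark}
These theorems mark a limit of Putman's results and prove no new case of stability. They leave
open whether a single finitely presented group can have the property in Theorem
\ref{maintheorem:unstable}. They also do not advance the main open finiteness problem in the area,
which is whether $\HH_k$ of the classical Torelli group is finitely generated for
$g-1 \leq k \leq 2g-4$. Gaifullin has settled $k \leq g-2$ and $(g,k)=(3,2)$
\cite{Gaifullin,GaifullinThree}.
\end{remark}

\p{Proof techniques}
Let $M$ be a closed hyperbolic $3$-manifold. Writing an element of a partial Torelli group as a word in
Dehn twists gives a sequence of surfaces, each made of at most $4g$ triangles. When the marking takes
values in $\pi_1(M)$, we straighten these triangles and obtain a family of surfaces in $M$ whose areas
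are bounded linearly in $g$. If $M$ is a large expander, such a family cannot sweep it out.

This kind of argument is familiar from the work of Lackenby \cite{Lackenby} and
Bachman--Cooper--White \cite{BachmanCooperWhite} on Heegaard genus, and of Hass--Thompson--Thurston
\cite{HassThompsonThurston} on stabilization of Heegaard splittings. By itself it says nothing about
stability, because $\pi_1(M)$ may need so many generators that no surjective marking of small genus exists.

We therefore embed infinitely many groups $\pi_1(M)$ in one two-generator group, in such a way that
triangles in the large group can still be straightened into each $M$, with area at most $10\pi$. The
embedding is a variant of that of Higman--Neumann--Neumann \cite{HNN}. The idea of extending cocycles by
summing projections to cosets comes from bounded cohomology
\cite{BucherEtAl,FrigerioPozzettiSisto}. Our argument needs an exact chain map with integer
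coefficients, so we construct one directly.

\p{Outline}
Section \ref{section:morita} constructs $\beta$ and relates it to Heegaard splittings. Section
\ref{section:isolated} contains the isoperimetric obstruction, and \S\ref{section:embedding} contains the
embedding. The three theorems are proved in \S\ref{section:proofs}.

\p{Conventions}
Homology is integral unless coefficients are shown. We write $C_*(G)$ for the normalized bar complex of a
group $G$. It is spanned by the orbits under left multiplication of tuples $(x_0,\dots,x_k)$ in $G$, and
a tuple with two equal consecutive entries is zero. We set
$[x_1|\cdots|x_k] = (1,x_1,x_1x_2,\dots,x_1\cdots x_k)$. The sum of the absolute values of the
coefficients of a chain $c$ is denoted $\|c\|$; homomorphisms do not increase it. We will often use
that in a free group, every cycle of degree at least $2$ is a boundary.

\section{The Morita homomorphism}
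\label{section:morita}

We define $\beta$ in \S\ref{section:definition}. In \S\ref{section:steps} we show that it can be computed in
steps of bounded size, and in \S\ref{section:heegaard} we realize $3$-manifolds in its image.

\subsection{Definition}
\label{section:definition}

Let $\pi = \pi_1(\Sigma_g^1)$, which is free on $a_1,b_1,\dots,a_g,b_g$. Set
$\zeta_i = a_ib_ia_i^{-1}b_i^{-1}$. The boundary word $\zeta = \zeta_1\cdots\zeta_g$ is fixed by
$\Mod(\Sigma_g^1)$. Call $z \in C_2(\pi)$ a \emph{fundamental chain} if $\partial z = [\zeta]$.
Writing $P_i = \zeta_1\cdots\zeta_i$ and $P_0=1$, one example is
\begin{equation}
\label{eqn:fundamental}
z_g = \sum_{i=1}^g \bigl(u_i - [P_{i-1}|\zeta_i]\bigr), \qquad
u_i = [\zeta_i|b_ia_i] - [a_i|b_i] + [b_i|a_i].
\end{equation}
Note that $\|z_g\| \leq 4g$.

Fix a fundamental chain $z$. For $f \in \Mod(\Sigma_g^1)$, the chain $fz-z$ is a cycle. Hence there is
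$c_f \in C_3(\pi)$ with $\partial c_f = fz-z$, and it is unique up to boundaries. If
$f \in \Torelli(\Sigma_g^1,\mu)$, then $\mu c_f$ is a cycle, and we define
\[\beta(f) = \beta_\mu(f) = [\mu c_f] \in \HH_3(\Lambda).\]
We may take $c_{ff'} = c_f + fc_{f'}$, so $\beta$ is a homomorphism. Any other fundamental chain has
the form $z+\partial y$. Using it changes $c_f$ by $fy-y$, which $\mu$ kills, so $\beta$ does not
depend on $z$.

\p{Equivalent markings}
Call $\mu$ and $\mu\circ\phi$ \emph{equivalent} when $\phi \in \Mod(\Sigma_g^1)$. Conjugation by $\phi$
identifies their partial Torelli groups. Computing with the fundamental chain $\phi^{-1}z$ shows that
$\beta_{\mu\circ\phi}(\phi^{-1}f\phi) = \beta_\mu(f)$.

\p{Boundary sums}
Regard $\Sigma_{g+h}^1$ as the boundary connected sum of $\Sigma_g^1$ and $\Sigma_h^1$. Its fundamental
group is $\pi * \pi'$, where $\pi' = \pi_1(\Sigma_h^1)$, and its boundary word is $\zeta\zeta'$. Markings
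$\mu$ and $\nu$ of the two pieces give a marking $\mu * \nu$. If $\one_h$ denotes the trivial marking of
$\Sigma_h^1$, then $\mu_{g+h} = \mu * \one_h$.

Fundamental chains $z$ and $z'$ of the pieces give the fundamental chain $z+z'-[\zeta|\zeta']$ of the
sum. It follows that $\beta_{\mu*\nu}$ restricts to $\beta_\mu$ and to $\beta_\nu$ on the partial Torelli
groups of the pieces. In particular, $\beta$ is compatible with stabilization.

\subsection{Small steps}
\label{section:steps}

\begin{lemma}
\label{lemma:steps}
There is a constant $C_0$ such that for each $g \geq 2$, the group $\Mod(\Sigma_g^1)$ has a symmetric
generating set $S_g$ with the following property. For each $s \in S_g$ there is $c_s \in C_3(\pi)$ with
$\partial c_s = sz_g - z_g$ and $\|c_s\| \leq C_0$.
\end{lemma}

\begin{proof}
Choose a finite symmetric generating set $S_2$ of $\Mod(\Sigma_2^1)$ and a chain $c_s$ for each
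$s\in S_2$. Let $C_0 = 2+\max\|c_s\|$.

For $1 \leq i < g$, the handles numbered $i$ and $i+1$ span a copy of $\Sigma_2^1$ in $\Sigma_g^1$. The
mapping class groups of these copies contain the Humphries generators, so they generate
$\Mod(\Sigma_g^1)$; see \cite[\S4.4]{FarbMargalit}. Let $S_g$ be the union of the corresponding copies of $S_2$.

Suppose $s$ lies in the $i$th copy. It fixes $\zeta_i\zeta_{i+1}$, and it fixes $a_j$ and $b_j$ for
$j \neq i,i+1$. Let $z^{(i)} = u_i+u_{i+1}-[\zeta_i|\zeta_{i+1}]$, which is the $i$th copy of $z_2$, and
let $y = [P_{i-1}|\zeta_i|\zeta_{i+1}]$. Then
\[z_g = z^{(i)} + \partial y - [P_{i-1}|\zeta_i\zeta_{i+1}]
+ \sum_{j \neq i,i+1}\bigl(u_j - [P_{j-1}|\zeta_j]\bigr).\]
Every term after $\partial y$ is fixed by $s$. So the $i$th copy of the genus $2$ chain for $s$, plus
$sy-y$, is the required chain.
\end{proof}

\subsection{Heegaard splittings}
\label{section:heegaard}

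\p{Handle slides}
In this subsection $a_j,b_j$ denote the basis of $\pi' = \pi_1(\Sigma_h^1)$. Let $F_h$ be the quotient of
$\pi'$ by the normal closure of the $b_j$, which is free on the $a_j$. Let
$q\colon \pi*\pi' \to \pi*F_h$ be the quotient map.

\begin{lemma}
\label{lemma:slide}
Given $\gamma_1,\dots,\gamma_h \in \pi$, there is $\phi \in \Mod(\Sigma_{g+h}^1)$ such that $q\circ\phi$
is the identity on $\pi$, kills each $b_j$, and sends $a_j$ to $\gamma_ja_j$. Consequently, if $\mu$ is
a surjective marking and $\nu$ kills each $b_j$, then $\mu*\nu$ is equivalent to $\mu*\one_h$.
\end{lemma}

\begin{proof}
Attach $h$ one-handles to the top face of $\Sigma_g^1\times[0,1]$. The new top face is $\Sigma_{g+h}^1$, and
its inclusion into the resulting $3$-manifold induces $q$. For each $j$ in turn, drag one foot of the
$j$th handle around a loop in the top face representing $\gamma_j$. This gives a homeomorphism of the
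$3$-manifold that fixes the bottom face. On $\pi * F_h$ it induces the identity on $\pi$ and
$a_j \mapsto \gamma_ja_j$. Let $\phi$ be its restriction to the top face. For the last assertion,
choose $\gamma_j$ with $\mu(\gamma_j) = \nu(a_j)^{-1}$.
\end{proof}

\p{The class of a splitting}
Let $N = H_1 \cup H_2$ be a Heegaard splitting of genus $h \geq 1$ of a closed oriented $3$-manifold, and
let $\theta\colon \pi_1(N) \to \Lambda$ be a homomorphism. Remove a disc from the splitting surface to get
$\Sigma_h^1$. We obtain homomorphisms
\[q_i\colon \pi' \to \pi_1(H_i) \quad\text{and}\quad \theta_i\colon \pi_1(H_i) \to \Lambda
\qquad\text{with } \theta_1q_1 = \theta_2q_2.\]
Let $z'$ be a fundamental chain for $\pi'$. Since $q_i(\zeta')=1$, the chain $q_iz'$ is a cycle. Choose
$y_i \in C_3(\pi_1(H_i))$ with $\partial y_i = q_iz'$. We claim that
\begin{equation}
\label{eqn:heegaardclass}
\theta_*[N] = \pm[\theta_1y_1 - \theta_2y_2].
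\end{equation}
Indeed, the handlebodies and the closed splitting surface are aspherical. The chain complex of $N$ is
therefore modeled by the double mapping cylinder of their bar complexes. In this model, $y_1$, $-y_2$ and
the cylinder on the image of $z'$ form a $3$-cycle. The Mayer--Vietoris isomorphism takes it to the
fundamental class of the splitting surface, so it represents $\pm[N]$. Its image in $C_3(\Lambda)$
is $\theta_1y_1-\theta_2y_2$, as claimed.

\begin{proposition}
\label{proposition:realize}
Let $\mu$ be a surjective $\Lambda$-marking on $\Sigma_g^1$, and let $N$, $h$ and $\theta$ be as above.
Then $\theta_*[N] = \beta(f)$ for some $f \in \Torelli(\Sigma_{g+h}^1,\mu_{g+h})$.
\end{proposition}

\begin{proof}
Set $\nu = \theta_1q_1 = \theta_2q_2$ and
$Q_i = \mathrm{id} * q_i\colon \pi*\pi' \to \pi*\pi_1(H_i)$. Then $\mu*\nu = (\mu*\theta_i)\circ Q_i$.

Some mapping class of $\Sigma_h^1$ carries the curves $b_j$ to a complete system of meridians of $H_i$.
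Composing it with a mapping class from Lemma \ref{lemma:slide}, we get $\phi_i \in \Mod(\Sigma_{g+h}^1)$
with
\[Q_i\circ\phi_i = \mathrm{id} * q_i'.\]
Here $q_i'\colon \pi' \to \pi*\pi_1(H_i)$ kills each $b_j$, and its image is killed by $\mu*\theta_i$.
In particular, $(\mu*\nu)\circ\phi_i = \mu_{g+h}$ for $i=1,2$. Hence $f = \phi_1^{-1}\phi_2$ lies in
$\Torelli(\Sigma_{g+h}^1,\mu_{g+h})$.

We compute with the fundamental chain $Z = z+z'-[\zeta|\zeta']$. Both $q_i$ and $q_i'$ kill $\zeta'$, so
\[Q_iZ = z+q_iz' \quad\text{and}\quad Q_i\phi_iZ = z+q_i'z'.\]
The group $q_i'(\pi')$ is free, so there is $y_i' \in C_3(q_i'(\pi'))$ with $\partial y_i' = q_i'z'$.
Then $Q_ic_{\phi_i} - (y_i'-y_i)$ is a $3$-cycle in a free group, and hence a boundary. Apply
$\mu*\theta_i$, which kills $y_i'$. This shows that
\[(\mu*\nu)c_{\phi_i} \equiv -\theta_iy_i \quad\text{modulo boundaries.}\]
We may take $c_f = \phi_1^{-1}(c_{\phi_2}-c_{\phi_1})$. Therefore
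\[\beta(f) = [(\mu*\nu)(c_{\phi_2}-c_{\phi_1})] = [\theta_1y_1-\theta_2y_2].\]
By \eqref{eqn:heegaardclass} this is $\pm\theta_*[N]$. Replace $f$ by its inverse if necessary.
\end{proof}

\section{Isolated subgroups and degree}
\label{section:isolated}

In \S\ref{section:degree} we give a condition under which the degree of a $3$-cycle over a hyperbolic
$3$-manifold extends to a larger group. In \S\ref{section:vanishing} we show that the extension vanishes
on the image of $\beta$ in small genus.

\subsection{Extending the degree}
\label{section:degree}

\begin{defn}
\label{definition:isolated}
A family $\{\Gamma_i\}_{i\in I}$ of subgroups of $\Lambda$ is \emph{$K$-isolated} if there are functions
$\rho_i\colon \Lambda \to \Gamma_i$ with the following properties.
\begin{itemize}
\item[(a)] We have $\rho_i(1)=1$, and $\rho_i(\gamma x) = \gamma\rho_i(x)$ for $\gamma\in\Gamma_i$ and
$x\in\Lambda$.
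\item[(b)] The function $\rho_i$ is constant on each coset $\lambda\Gamma_j$, except when $j=i$ and
$\lambda \in \Gamma_i$.
\item[(c)] For all $x_0,x_1,x_2 \in \Lambda$, there are at most $K$ cosets $\Gamma_i\lambda$ for which
$\rho_i(\lambda x_0)$, $\rho_i(\lambda x_1)$, $\rho_i(\lambda x_2)$ are pairwise distinct.
\end{itemize}
\end{defn}

By (a), the condition on $\lambda$ in (c) depends only on the coset $\Gamma_i\lambda$. For the rest of this
section, fix a $K$-isolated family in which each $\Gamma_i$ is the fundamental group of a closed oriented
hyperbolic $3$-manifold $M_i = \Gamma_i\backslash\Hyp^3$.

\p{Geodesic chains}
For $p_0,\dots,p_k \in \Hyp^3$, let $\langle p_0,\dots,p_k\rangle$ be the oriented geodesic simplex
that they span, regarded as an integral current. It is zero when the points are affinely dependent in the
Klein model. In particular it is zero if two of the points agree or if $k \geq 4$. The usual formula for
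the boundary of a simplex holds in all cases. A geodesic triangle has area at most $\pi$, and a geodesic
tetrahedron has volume less than $2$.

A \emph{geodesic chain} in $M_i$ is a finite integer combination of projections of such simplices. Write
$|u|$ for the mass of a geodesic chain $u$, that is, its area or volume counted with multiplicity. A
geodesic $3$-chain is an integer-valued piecewise constant function on $M_i$, defined up to sets of measure
zero. For such a chain, $|u|=\int|u|$, and $|\partial u|$ is the area of its jump set weighted by the
sizes of the jumps. If $\partial u=0$, then $u$ is constant.

\p{Straightening}
Fix $o \in \Hyp^3$, and let $\mathrm{pr}\colon \Hyp^3\to M_i$ be the projection. For $k \geq 2$ and
$x_0,\dots,x_k\in\Lambda$, define
\[\Phi_i(x_0,\dots,x_k) = \sum_{\Gamma_i\lambda \,\in\, \Gamma_i\backslash\Lambda}
\mathrm{pr}_*\bigl\langle \rho_i(\lambda x_0)o,\dots,\rho_i(\lambda x_k)o\bigr\rangle.\]
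Each term is well defined by (a), and at most $K$ terms are nonzero by (c). Multiplying all the $x_j$ on
the left by one element of $\Lambda$ permutes the terms. So $\Phi_i$ is defined on $C_k(\Lambda)$.
Working one coset at a time, we see that $\partial\Phi_i = \Phi_i\partial$ on $C_3(\Lambda)$ and that
$\Phi_i\partial = 0$ on $C_4(\Lambda)$. Moreover,
\begin{equation}
\label{eqn:bounds}
|\Phi_i(c)| \leq \pi K\|c\| \ \text{ for } c\in C_2(\Lambda), \qquad
|\Phi_i(c)| \leq 2K\|c\| \ \text{ for } c\in C_3(\Lambda).
\end{equation}
The map $\Phi_i$ takes a $3$-cycle to a constant function and a $3$-boundary to zero. The value of the
constant is a homomorphism
\[d_i\colon \HH_3(\Lambda) \longrightarrow \Z.\]

\begin{lemma}
\label{lemma:dual}
Let $[M_j] \in \HH_3(\Lambda)$ be the image of the fundamental class of $M_j$. Then $d_i[M_i]=1$, and
$d_i[M_j]=0$ for $j\neq i$.
\end{lemma}

\begin{proof}
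Consider a tuple with entries in $\Gamma_j$. By (b), every term in its image under $\Phi_i$ vanishes,
except when $j=i$ and the coset is $\Gamma_i$ itself. By (a), that term is the usual straightening of a
simplex of $C_3(\Gamma_i)$. Straightening takes a fundamental cycle to a fundamental cycle of $M_i$.
\end{proof}

\subsection{Vanishing in small genus}
\label{section:vanishing}

The \emph{Cheeger constant} $\Ch(M)$ of a closed $3$-manifold $M$ is the infimum of
$\area(\partial U)/\vol(U)$ over regions $U$ with $0<\vol(U)\leq \vol(M)/2$.

\begin{lemma}
\label{lemma:median}
For each geodesic $3$-chain $u$ in $M_i$, there is an integer $m$ with
$|u-m| \leq |\partial u|/\Ch(M_i)$.
\end{lemma}

\begin{proof}
Choose $m\in\Z$ such that $\{u>m\}$ and $\{u<m\}$ each have at most half of the volume. Then
\[|u-m| = \sum_{\ell>m}\vol\{u\geq \ell\} + \sum_{\ell<m}\vol\{u\leq \ell\}.\]
Each volume on the right is at most $1/\Ch(M_i)$ times the area of the boundary of the set in question.
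These areas add up to $|\partial u|$.
\end{proof}

\begin{proposition}
\label{proposition:vanish}
Let $g \geq 2$, and let $C_0$ be the constant of Lemma \ref{lemma:steps}. Assume that
\begin{equation}
\label{eqn:large}
\vol(M_i) > \frac{16\pi Kg}{\Ch(M_i)} + 2KC_0.
\end{equation}
Then $d_i\circ\beta$ vanishes on $\Torelli(\Sigma_g^1,\mu)$ for every $\Lambda$-marking $\mu$.
\end{proposition}

\begin{proof}
Consider $f \in \Torelli(\Sigma_g^1,\mu)$. Write $f = s_1\cdots s_n$ with $s_j \in S_g$, and set
$f_j = s_1\cdots s_j$ and $f_0=1$. The $f_j$ need not preserve $\mu$. Define
\[c_j = \sum_{\ell=1}^{j} f_{\ell-1}c_{s_\ell} \in C_3(\pi) \quad\text{and}\quad v_j = \Phi_i(\mu c_j).\]
Then $\partial c_j = f_jz_g - z_g$, so $\|\partial c_j\| \leq 8g$. Also $\|c_j-c_{j-1}\|\leq C_0$. By
\eqref{eqn:bounds},
\[|\partial v_j| \leq 8\pi Kg \quad\text{and}\quad |v_j-v_{j-1}| \leq 2KC_0.\]
Lemma \ref{lemma:median} gives integers $m_j$ with $|v_j-m_j| \leq 8\pi Kg/\Ch(M_i)$. The function $v_0$
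is zero and $v_n$ is the constant $d_i\beta(f)$, so we can take $m_0=0$ and $m_n = d_i\beta(f)$. The
triangle inequality and \eqref{eqn:large} give
\[|m_j-m_{j-1}|\cdot\vol(M_i) \leq \frac{16\pi Kg}{\Ch(M_i)} + 2KC_0 < \vol(M_i).\]
Since the $m_j$ are integers, they are all equal. Thus $d_i\beta(f)=0$.
\end{proof}

\section{An isolating embedding}
\label{section:embedding}

This section proves the following form of the Higman--Neumann--Neumann embedding theorem. We use standard
Bass--Serre theory \cite{Serre} throughout.

\begin{theorem}
\label{theorem:embedding}
Let $\{\Gamma_i\}_{i\in I}$ be a countable family of nontrivial countable groups. There is a two-generator
group $\Lambda$ that contains the $\Gamma_i$ as a $10$-isolated family. If the family consists of one group
with a finite $3$-dimensional classifying space, then $\Lambda$ can be chosen to have one as well.
\end{theorem}

We construct $\Lambda$ in \S\ref{section:construction}, study a tree in \S\ref{section:tree}, and define the
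functions $\rho_i$ in \S\ref{section:projections}.

\subsection{The group}
\label{section:construction}

Let $F$ be the free group on $x$ and $y$, and let $A$ be the free product of $F$ and all the $\Gamma_i$.
Choose a finite or infinite sequence of nontrivial elements $\gamma_1,\gamma_2,\dots$, with
$\gamma_j \in \Gamma_{i(j)}$, that contains a generating set of each $\Gamma_i$. For each index $j\geq 1$, set
\[p_j = x^{2j-1}yx^{-(2j-1)},\qquad q_j = x^{2j}yx^{-2j},\qquad
v_j = p_j\gamma_jq_j^{-1},\qquad w_j = y^jxy^{-j}.\]
Also set $v_0=y$ and $w_0=x$. Let $E$ be the set of all the $p_j$ and $q_j$. The set $\{y\}\cup E$ freely
generates a subgroup of $F$. The $w_j$ with $j \geq 0$ freely generate a subgroup $W$ of $F$. Lemma
\ref{lemma:subtree} below shows that the $v_j$ with $j \geq 0$ freely generate a subgroup $V$ of $A$. We can
therefore form the HNN extension
\[\Lambda = \langle A,\,t \mid tw_jt^{-1} = v_j \text{ for all } j\geq 0\rangle.\]
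It contains $A$. It is generated by $x$ and $t$, because $y = txt^{-1}$ and
$\gamma_j = p_j^{-1}tw_jt^{-1}q_j$.

Suppose that the family consists of one group with a finite $3$-dimensional classifying space. We can then
use finitely many $\gamma_j$, so $V$ and $W$ are free of finite rank. The associated graph of spaces is a
finite $3$-dimensional classifying space for $\Lambda$.

\subsection{The tree of the free product}
\label{section:tree}

Let $\cT$ be the Bass--Serre tree of $A$ with the following description. Its vertices are the cosets $aF$
and $a\Gamma_i$ for $a\in A$ and $i \in I$; we call these \emph{$F$-vertices} and \emph{$\Gamma$-vertices}.
For each $(a,i)\in A\times I$, an edge named $(a,i)$ joins $aF$ to $a\Gamma_i$.

For $j\geq 1$, the edges $(p_j,i(j))$ and $(p_j\gamma_j,i(j))$ form a path from $F$ through
$p_j\Gamma_{i(j)}$ to $v_jF$. Let $T\subset\cT$ be the union of the $V$-translates of these paths.

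\begin{lemma}
\label{lemma:subtree}
The following hold.
\begin{itemize}
\item[(i)] The elements $v_j$ with $j\geq 0$ freely generate $V$.
\item[(ii)] The graph $T$ is a subtree. Each of its $\Gamma$-vertices has valence $2$ in $T$ and has trivial
stabilizer in $V$.
\item[(iii)] If $a \in A$ and $aT\cap T$ contains two distinct $\Gamma$-vertices, then $a\in V$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\widehat V$ be the free group on symbols $\widehat v_j$ with $j\geq 0$. View it as the fundamental
group of a graph of groups with one vertex, whose group is $\langle\widehat v_0\rangle$, and one loop with
trivial edge group for each $j\geq 1$. Let $Y$ be its Bass--Serre tree with every edge subdivided once. The
group $\widehat V$ acts freely on the edges of $Y$ and on the subdivision vertices.

The paths above define a map $Y\to\cT$ with image $T$ that is equivariant for
$\widehat v_j\mapsto v_j$. It is injective near each subdivision vertex, since $\gamma_j\neq 1$. We have
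$v_j^{-1}p_j\gamma_j = q_j$. So the edges at the base vertex of $Y$ map to
\begin{equation}
\label{eqn:edges}
(y^mp_j,i(j)) \quad\text{and}\quad (y^mq_j,i(j)) \qquad (m\in\Z,\ j\geq 1).
\end{equation}
These edges are all distinct. Thus $Y\to\cT$ is a locally injective map of trees, and hence an embedding.
This proves (i) and (ii).

For (iii), the subtree $aT\cap T$ contains an $F$-vertex together with two edges at that vertex. The group
$V$ is transitive on the $F$-vertices of $T$. After multiplying $a$ on both sides by elements of $V$, we may
therefore assume that $a\in F$ and that $a$ takes two distinct edges in \eqref{eqn:edges} to edges in
\eqref{eqn:edges}. That is,
\[ay^{m_1}e_1 = y^{m_3}e_3 \quad\text{and}\quad ay^{m_2}e_2 = y^{m_4}e_4,\]
where $e_1,\dots,e_4\in E$ and $(m_1,e_1)\neq(m_2,e_2)$. Eliminating $a$ gives
\[e_1^{-1}y^{m_2-m_1}e_2 = e_3^{-1}y^{m_4-m_3}e_4 \neq 1.\]
Both sides are reduced words in the free basis $\{y\}\cup E$. Hence $e_1=e_3$, and
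$a = y^{m_3-m_1}\in V$.
\end{proof}

\p{Directions}
Consider the left $A$-set $\cO = A\sqcup A/W\sqcup A/V$. Assign a subtree $T(O)$ of $\cT$ to each
$O\in\cO$ as follows. To $a \in A$ and to $aW$ assign the single vertex $aF$, and to $aV$ assign $aT$.

For a $\Gamma$-vertex $\alpha$ and $O \in \cO$, define an edge $e(\alpha,O)$ at $\alpha$ by the following rules.
\begin{itemize}
\item If $\alpha\notin T(O)$, then $e(\alpha,O)$ is the first edge of the path from $\alpha$ to $T(O)$.
\item If $\alpha\in T(O)$, then $O$ is a coset of $V$. By Lemma \ref{lemma:subtree}, there are a unique
representative $a$ of this coset and a unique $j$ such that $\alpha = ap_j\Gamma_{i(j)}$. Set
$e(\alpha,O) = (ap_j,i(j))$. This is one of the two edges of $T(O)$ at $\alpha$.
\end{itemize}
The definition is equivariant: $e(a\alpha,aO) = a\,e(\alpha,O)$ for all $a\in A$.

\begin{lemma}
\label{lemma:ten}
For all $O_0,O_1,O_2\in\cO$, there are at most $10$ $\Gamma$-vertices $\alpha$ such that the three edges
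$e(\alpha,O_\ell)$ are pairwise distinct.
\end{lemma}

\begin{proof}
We may assume that the $O_\ell$ are distinct. Write $T_\ell = T(O_\ell)$, and sort the vertices $\alpha$ in
question by how many of the $T_\ell$ contain them.

Suppose that $\alpha$ lies in none of the $T_\ell$. Fix a point in each $T_\ell$. These three points lie in
different directions from $\alpha$, so $\alpha$ is their median. There is at most one such $\alpha$.

Suppose that $\alpha$ lies in at least two of the $T_\ell$. These two subtrees come from distinct cosets of
$V$. By Lemma \ref{lemma:subtree}(iii), each of the three pairs accounts for at most one $\alpha$.

Finally, suppose that $\alpha$ lies in $T_0$ but in neither $T_1$ nor $T_2$. Since $T_1$ and $T_2$ lie in
different directions from $\alpha$, they are disjoint and the shortest path between them passes through
$\alpha$. This path meets $T_0$ in a segment. If $\alpha$ were interior to the segment, then
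$e(\alpha,O_1)$ and $e(\alpha,O_2)$ would be the two edges of $T_0$ at $\alpha$, and one of them would equal
$e(\alpha,O_0)$. So $\alpha$ is one of the two endpoints of the segment. Allowing each $T_\ell$ to play the
role of $T_0$ gives at most six vertices.

The total is at most $1+3+6$.
\end{proof}

\subsection{The projections}
\label{section:projections}

\begin{proof}[Proof of Theorem \ref{theorem:embedding}]
It remains to construct the functions $\rho_i$ of Definition \ref{definition:isolated} with $K=10$.

Let $\mathcal S$ be the Bass--Serre tree of the HNN extension $\Lambda$. Its vertex set is $\Lambda/A$. The
neighbors of the vertex $A$ are the $atA$ and the $at^{-1}A$ for $a\in A$, and they form the $A$-set
$A/V\sqcup A/W$. Define $\omega\colon\Lambda\to\cO$ as follows. If $\lambda\in A$, then
$\omega(\lambda)=\lambda$. Otherwise, $\omega(\lambda)$ is the neighbor of $A$ on the path from $A$ to
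$\lambda A$. This map is equivariant for left multiplication by $A$.

The edges of $\cT$ at the vertex $\Gamma_i$ are the $(\gamma,i)$ with $\gamma\in\Gamma_i$. We can
therefore define $\rho_i(\lambda)\in\Gamma_i$ by
\[e(\Gamma_i,\omega(\lambda)) = (\rho_i(\lambda),i).\]

Property (a) follows from equivariance and the fact that $(1,i)$ joins $\Gamma_i$ to $F$.

For (b), consider a coset $\lambda\Gamma_j$. If $\lambda\notin A$, then $\omega$ is constant on it. If
$\lambda\in A$, then the vertices $\lambda\gamma F$ with $\gamma\in\Gamma_j$ are the neighbors in $\cT$ of the
vertex $\lambda\Gamma_j$. Unless that vertex is $\Gamma_i$, they all lie in the same direction from
$\Gamma_i$. This proves (b).

For (c), fix $x_0,x_1,x_2\in\Lambda$, and suppose that the three elements $\rho_i(\lambda x_\ell)$ are
distinct. Then the three elements $\omega(\lambda x_\ell)$ are distinct. So no two of the vertices
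$\lambda x_\ell A$ lie in the same component of $\mathcal S\setminus\{A\}$. This means that $\lambda^{-1}A$ is
the median of $x_0A$, $x_1A$, $x_2A$. Hence all such $\lambda$ lie in a single coset $A\lambda_0$.

Set $O_\ell = \omega(\lambda_0x_\ell)$. For $\lambda = a\lambda_0$ with $a \in A$, we have
\[e(\Gamma_i,\omega(\lambda x_\ell)) = a\,e(a^{-1}\Gamma_i,O_\ell).\]
Distinct cosets $\Gamma_ia\lambda_0$ correspond to distinct vertices $a^{-1}\Gamma_i$ of $\cT$. By Lemma
\ref{lemma:ten}, at most $10$ of these cosets give three distinct values.
\end{proof}

\section{Non-stability}
\label{section:proofs}

We first choose the $3$-manifolds, and then prove the three main theorems.

\p{Expanders}
We need closed oriented hyperbolic $3$-manifolds $N_0,N_1,\dots$ and constants $\epsilon,D>0$ such that, for all $n$:
\begin{itemize}
\item $\Ch(N_n)\geq\epsilon$;
\item $\vol(N_{n+1})\leq D\vol(N_n)$, and $\vol(N_n)\to\infty$; and
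\item the Heegaard genus $h_n$ of $N_n$ is at most $D\vol(N_n)$.
\end{itemize}
Take a tower of principal congruence covers of a closed arithmetic hyperbolic $3$-manifold, whose levels are
the successive powers of one prime ideal. The degrees of the successive covers are bounded, and the total degree
tends to infinity. This gives the second property. Lifting a triangulation of $N_0$ gives the third.

For the first property, the first nonzero Laplace eigenvalue of the congruence covers of a fixed arithmetic
manifold is bounded below by a positive constant \cite{Clozel}. Buser's inequality \cite{Buser} says that this
eigenvalue is at most $4\Ch(N_n)+10\Ch(N_n)^2$, so the Cheeger constants are bounded below. These are the
towers used by Lackenby in \cite{Lackenby}.

Set $\kappa = 160\pi/\epsilon + 20C_0$. For $g\geq 2$, let $n(g)$ be the least $n$ with $\vol(N_n)>\kappa g$.
Then $N_{n(g)}$ satisfies \eqref{eqn:large} with $K=10$. By the minimality of $n(g)$ and the last two properties
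above, there is a constant $D'$ such that
\begin{equation}
\label{eqn:linear}
h_{n(g)} \leq D'g \quad\text{for all } g\geq 2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{maintheorem:unstable}]
Let $\{M_i\}_{i\in I}$ consist of countably infinitely many copies of each $N_n$. Let $\Lambda$ be the
two-generator group obtained by applying Theorem \ref{theorem:embedding} to the groups $\pi_1(M_i)$, and let
$d_i\colon\HH_3(\Lambda)\to\Z$ be as in \S\ref{section:degree}. Let $\sigma$ be the standard marking of
$\Sigma_2^1$ for the two generators of $\Lambda$. It is surjective and kills $b_1$ and $b_2$.

Fix a surjective marking $\mu$ on $\Sigma_g^1$ with $g \geq 2$, and fix $k\geq 1$. Set $\ell_1 = h_{n(g)}$ and
$\ell_2=\dots=\ell_k = h_0$. By \eqref{eqn:linear}, there is a constant $C$, independent of $g$ and $k$, such that
\[g+\sum_{j=1}^k(2+\ell_j) \leq C(g+k).\]
Let $g'\geq C(g+k)$. By Lemma \ref{lemma:slide}, the marking $\mu_{g'}$ is equivalent to
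\begin{equation}
\label{eqn:blocks}
\mu * (\sigma*\one_{\ell_1}) * \dots * (\sigma*\one_{\ell_k}) * \one_{\ell}
\end{equation}
for some $\ell\geq 0$.

For $1\leq j\leq k$ and $m\geq 1$, choose pairwise distinct indices $i(j,m)\in I$ such that $M_{i(1,m)}$ is a copy
of $N_{n(g)}$ and $M_{i(j,m)}$ is a copy of $N_0$ for $j\geq 2$. Proposition \ref{proposition:realize} gives an
element of the partial Torelli group of the $j$th block $\sigma*\one_{\ell_j}$ of \eqref{eqn:blocks} whose image
under $\beta$ is $[M_{i(j,m)}]$. Elements supported in different blocks commute. Transporting these elements
along the equivalence, we obtain
\[f_{j,m}\in\Torelli(\Sigma_{g'}^1,\mu_{g'}) \quad\text{with}\quad \beta(f_{j,m}) = [M_{i(j,m)}],\]
where $f_{1,m},\dots,f_{k,m}$ commute for each $m$.

These commuting elements define a homomorphism from $\Z^k$. Let
$\tau_m\in\HH_k(\Torelli(\Sigma_{g'}^1,\mu_{g'}))$ be the image of the fundamental class of $\Z^k$. Regard each
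$d_i\circ\beta$ as a class in first cohomology, and define
\[\eta_m = (d_{i(1,m)}\circ\beta)\cup\dots\cup(d_{i(k,m)}\circ\beta)
\in\HH^k(\Torelli(\Sigma_{g'}^1,\mu_{g'})).\]
The value of $\eta_m$ on $\tau_{m'}$ is, up to sign, the determinant of the matrix with entries
$d_{i(j,m)}\beta(f_{j',m'})$. By Lemma \ref{lemma:dual}, this value is $\pm1$ if $m=m'$ and $0$ otherwise.

On the other hand, $\beta$ is compatible with stabilization. Proposition \ref{proposition:vanish} therefore
shows that $d_{i(1,m)}\circ\beta$ restricts to zero on $\Torelli(\Sigma_g^1,\mu)$, and so does $\eta_m$. Thus every
$\eta_m$ vanishes on the image of $\HH_k(\Torelli(\Sigma_g^1,\mu);\Q)$. We conclude that the classes
$\tau_1,\tau_2,\dots$ are linearly independent in the cokernel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maintheorem:finitetype}]
Apply Theorem \ref{theorem:embedding} to the single group $\pi_1(N_{n(g)})$. This gives a two-generator group
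$\Lambda$ with a finite $3$-dimensional classifying space, together with a homomorphism
$d\colon\HH_3(\Lambda)\to\Z$. Let $C=1+D'$, let $g'\geq Cg$, and let $\mu$ be a surjective marking on $\Sigma_g^1$.

By \eqref{eqn:linear}, Proposition \ref{proposition:realize} and Lemma \ref{lemma:dual}, the homomorphism
$d\circ\beta$ takes the value $1$ on $\Torelli(\Sigma_{g'}^1,\mu_{g'})$. By Proposition \ref{proposition:vanish}, it
vanishes on $\Torelli(\Sigma_g^1,\mu)$. So the stabilization map is not surjective on $\HH_1(-;\Q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maintheorem:heegaard}]
The marking $\sigma_g$ is a stabilization of the surjective marking $\sigma_r$. Proposition
\ref{proposition:realize} thus shows that the image of $\beta$ contains the generators of
$\Heeg_{g-r}(\Lambda)$. This proves the first inclusion.

For the second, let $H$ be the genus $g$ handlebody in which the $b_j$ bound discs, and let
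$q\colon\pi\to\pi_1(H)$ be the induced map. Then $\sigma_g=\theta\circ q$ for some
$\theta\colon\pi_1(H)\to\Lambda$. Consider $f\in\Torelli(\Sigma_g^1,\sigma_g)$. Gluing two copies of $H$ using $f$
gives a $3$-manifold $N$ with a genus $g$ Heegaard splitting for which $q_1=q\circ f$ and $q_2=q$. Since
$\theta q_1=\theta q_2$, the two copies of $\theta$ define a homomorphism $\pi_1(N)\to\Lambda$.

Let $y_1$ and $y_2$ be as in \eqref{eqn:heegaardclass}. The chain $qc_f-(y_1-y_2)$ is a $3$-cycle in a free group,
and hence a boundary. So $\beta(f) = [\theta y_1-\theta y_2]$, which up to sign is the image of $[N]$. This proves the
second inclusion.

Finally, let $\Lambda$ be the group of Theorem \ref{maintheorem:unstable}, and fix $h\geq 1$. By the first inclusion and
Proposition \ref{proposition:vanish}, the homomorphism $d_i$ vanishes on $\Heeg_h(\Lambda)$ whenever $M_i$ is a copy of
$N_{n(h+2)}$. There are infinitely many such $i$. By Lemma \ref{lemma:dual}, the corresponding classes $[M_i]$ are
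linearly independent in $\HH_3(\Lambda)/\Heeg_h(\Lambda)$.
\end{proof}

\end{document}
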